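\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lk}{lk}
\newcommand{\mm}{\mathfrak m}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\widetilde H}
\newcommand{\sq}{\mathrm{sq}}

\title[Regularity and partially linear resolutions]{Regularity of Monomial Ideals with Partially Linear Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $d-1=pq+r$ with $0\le r<p$. Dao and Eisenbud proved that a primary monomial ideal in $n$ variables, generated in degree $d$ and with a resolution that is linear for $p-1$ steps, has regularity at most $d+(n-p)q$. We show that the word ``primary'' can be dropped exactly when $r\le q$. Otherwise the bound fails by an amount that is unbounded but $O(\log n)$. For square-free ideals the largest regularity is $qn/(q+1)$, up to an error that obeys the same dichotomy.

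For linearly presented quadratic monomial ideals we lower the known bound $O(\log n)$ to $O(\log\log n)$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be any field, let $S=k[x_1,\dots,x_n]$, and let $\mm=(x_1,\dots,x_n)$. For a finitely generated graded module $M$, let $t_i(M)$ be the top degree of $\Tor_i^S(M,k)$, or $-\infty$ if this module is zero, so that $\reg M=\max_i\,(t_i(M)-i)$. As in \cite{DE}, a nonzero ideal $I$ satisfies $N_{d,p}$ if it is generated in degree $d$ and $t_i(I)\le d+i$ for $i\le p-1$. The positive integers $d,p$ are fixed throughout, and we write
$$
d-1=pq+r\quad (0\le r<p),\qquad w=q+1 .
$$
Implied constants depend only on $d$ and $p$.

Dao and Eisenbud \cite[Theorem 3.1(2)]{DE} proved the sharp bound
$$
\reg I\le d+(n-p)q
$$
for $\mm$-primary monomial ideals satisfying $N_{d,p}$, where $p\le n$. They asked for sharp bounds in other classes of monomial ideals, notably the square-free ones \cite[Question 6.2]{DE}. Let $R(n)$ be the largest regularity of a monomial ideal of $S$ satisfying $N_{d,p}$, and let $R^{\sq}(n)$ be the largest regularity of a square-free one.

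\begin{theorem}\label{main}
\begin{enumerate}
\item If $r\le q$, then
$$
R(n)=d+(n-p)q\ \text{ for all } n\ge p,\qquad R^{\sq}(n)=\frac{q}{q+1}\,n+O(1).
$$
\item If $r>q$, then $R(n)-qn$ and $R^{\sq}(n)-\frac{q}{q+1}n$ both tend to infinity, and both are $O(\log n)$.
\item If $q<r\le 2q+1$, then $R(n)=qn+O(\log\log n)$. In particular, every monomial ideal satisfying $N_{2,2}$ has regularity $O(\log\log n)$.
\end{enumerate}
\end{theorem}

Case (1) includes every $d>p(p-1)$. For linearly presented ideals it omits only $d=2$, which falls under (3).

The strongest earlier bound that we know for general $d,p$ comes from the subadditivity theorem of Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker \cite{ABHMW}. For monomial $N_{d,p}$ ideals it gives $t_i(S/I)-i\le\lceil i/p\rceil(d-1)$; see also \cite{Ab} for other recent work on maximal shifts. Yang \cite{Y} proved $\reg S/I\le\lceil n/p\rceil(d-1)$ for all $\mm$-primary $N_{d,p}$ ideals over $\mathbb C$. These bounds grow at the rate $(d-1)/p$. In Section~\ref{shifts} we show that for monomial ideals the true rate is its integer part $q$, so the rate given by subadditivity is optimal only when $r=0$. For example, when $d\le p$ a linear bound becomes a logarithmic one.

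For square-free ideals with $p=2$, Dao and Vu \cite{DV} give a bound with leading term $\frac{d-1}{d+1}n$, and leave its sharpness open for even $d$.\footnote{We do not use this result. The constant term in the arXiv statement needs adjusting, as the pentagon shows: it has $n=5$, $d=2$ and $\reg I=3$.} By Theorem~\ref{main}, the correct leading term for even $d$ is $\frac{d-2}{d}n$.

For $N_{2,2}$ ideals, Dao, Huneke and Schweig \cite{DHS} proved a bound $O(\log n)$. Constantinescu, Kahle and Varbaro \cite{CKV} obtained $O(\log\log n)$ for Cohen--Macaulay Stanley--Reisner rings. Building on \cite{JS,Os}, they also showed that no constant bound exists. In Section~\ref{graphs} we prove a doubly logarithmic bound with no Cohen--Macaulay hypothesis, and for all graphs with bounded induced matching number.

Section~\ref{minors} sets up the operations used in the proofs, and Section~\ref{disjoint} extracts two combinatorial consequences of $N_{d,p}$. The upper bounds of Theorem~\ref{main} are completed in Section~\ref{regsec}, and the lower bounds are in Section~\ref{examples}. We do not determine the exact order of the error when $r>q$; this is discussed in Section~\ref{questions}.

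\section{Minors}\label{minors}

Call a monomial ideal $I$ \emph{admissible} if $t_j(S/I)\le d-1+j$ for $1\le j\le p$. Monomial $N_{d,p}$ ideals are admissible. An admissible ideal is generated in degrees at most $d$, and satisfies
\begin{equation}\label{tp}
t_p(S/I)\le pw+r .
\end{equation}
A \emph{minor} of $I$ is an ideal obtained by taking the colon by a monomial and then setting some variables to zero. We regard it as an ideal in the remaining variables.

\begin{lemma}\label{minor}
If $I'\subseteq S'$ is a minor of $I$, then $t_j(S'/I')\le t_j(S/I)$ for all $j$. Thus minors of admissible ideals are admissible.
\end{lemma}

\begin{proof}
Let $\FF$ be the minimal $\ZZ^n$-graded resolution of $S/I$. Its part in degrees $\ge c$ resolves $(S/I)_{\ge c}\cong (S/(I:x^c))(-c)$. Since $S(-b)_{\ge c}\cong S(-\max(b,c))$ and $\max(b,c)-c\le b$, this settles colons. Setting variables to zero selects a subcomplex of $\FF$; see \cite[Theorem 1.1]{DE}, which is due to Peeva and Velasco.
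\end{proof}

Let $\Delta$ be a simplicial complex on a finite set $V$. We call all elements of $V$ vertices, although some may be non-faces. The invariants $t_j(\Delta)$, $\reg\Delta$ and $\beta_{i,U}(\Delta)$ are those of the Stanley--Reisner ring, and $\Delta$ is admissible if its ideal is. Hochster's formula \cite[Corollary 5.12]{MS} says that
$$
\beta_{i,U}(\Delta)=\dim_k\HH_{|U|-i-1}(\Delta|_U;k)\qquad (U\subseteq V).
$$
For disjoint $A,B\subseteq V$, \emph{linking} $A$ and \emph{deleting} $B$ gives the complex
$$
\{\sigma\subseteq V\setminus(A\cup B)\mid \sigma\cup A\in\Delta\}.
$$
We call it a minor of $\Delta$; its ideal is a minor of the ideal of $\Delta$. For each vertex $x$ there is an exact sequence
\begin{equation}\label{les}
\HH_j(\Delta\setminus x)\to\HH_j(\Delta)\to\HH_{j-1}(\lk x).
\end{equation}

\begin{definition}
A \emph{state} is a pair $(\Delta,i)$ with $\beta_{i,V}(\Delta)\ne0$, where $V$ is the whole vertex set of $\Delta$. Its \emph{excess} is $|V|-wi$.

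By \eqref{les}, at least one of $(\lk x,i)$ and $(\Delta\setminus x,i-1)$ is a state on $V\setminus x$. To \emph{decide} $x$ is to pass to one that is. The \emph{cost} of the decision is the drop in excess. It is $1$ if $x$ is linked and $-q$ if $x$ is deleted.
\end{definition}

We choose the vertex to be decided, but we do not control the outcome. The following facts will be used repeatedly. Suppose that the minimal non-faces of the initial state have at most $D$ elements.
\begin{itemize}
\item[(a)] The linked vertices always form a face of the initial complex, since a complex with no faces has no homology.
\item[(b)] The Taylor resolution gives $|V|\le Di$. Thus the excess is at most $0$ if $D\le w$.
\item[(c)] Minimal non-faces of later states also have at most $D$ elements. Those with exactly $D$ elements are minimal non-faces of the initial complex that contain no decided vertex.
\end{itemize}

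To \emph{test} a set $s$ of vertices, we proceed as follows. If $s$ contains a vertex that is already deleted, then $s$ is \emph{rejected}. Otherwise we decide its undecided vertices one at a time, and stop and reject $s$ at the first deletion. If all its vertices end up linked, then $s$ is \emph{accepted}.
\begin{itemize}
\item[(d)] An acceptance costs at most $|s|$. A rejection costs at most $0$ if $|s|\le w$. It costs at most $-1$ if $|s|\le q$ and no vertex of $s$ had been decided before the test.
\end{itemize}

\section{Disjoint non-faces}\label{disjoint}

In this section we show that the union of several disjoint non-faces of an admissible complex contains a non-face that is spread thinly among them. The first lemma is a relative of the topological colorful Helly theorem of Kalai and Meshulam \cite{KM}. Both proofs compare a resolution with Koszul complexes, in the manner of Hochster's canonical element \cite{Ho}.

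\begin{lemma}\label{spread}
Let $e_1,\dots,e_p$ be pairwise disjoint nonempty non-faces of $\Delta$, and let $b_1,\dots,b_p\ge1$. Suppose that every non-face $f\subseteq\bigcup e_l$ has $|f\cap e_l|\ge b_l$ for some $l$. Then $t_p(\Delta)\ge b_1+\dots+b_p$.
\end{lemma}

\begin{lemma}\label{thin}
Suppose that $r\le q$ and that $\Delta$ is admissible. If $e_1,\dots,e_{p+1}$ are pairwise disjoint nonempty non-faces, then their union contains a non-face $f$ with $|f\cap e_l|\le w$ for all $l$, and with equality for at most one $l$.
\end{lemma}

We begin with a construction common to the two proofs. Given disjoint nonempty non-faces $e_1,\dots,e_N$, restrict $\Delta$ to their union, which does not increase $t_p$. Let $I\subseteq S$ be the resulting ideal. Put $T=k[y_1,\dots,y_N]$, and define $\varphi:S\to T$ by $\varphi(x_v)=y_l$ for $v\in e_l$. This gives $S$ a $\ZZ^N$-grading, and all chain maps and homotopies below that compare resolutions are taken homogeneous.

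Let $\FF$ be the minimal resolution of $S/I$ and set $\overline\FF=\FF\otimes_ST$. For $b\in\ZZ_{>0}^N$, let $\KK(b)$ be the Koszul resolution of the quotient of $T$ by $\mathfrak a_b=(y_1^{b_1},\dots,y_N^{b_N})$. Put $u=(|e_1|,\dots,|e_N|)$. The Koszul complex on the monomials $\prod_{v\in e_l}x_v\in I$ maps to $\FF$. Tensoring with $T$ gives a chain map $\alpha:\KK(u)\to\overline\FF$. Let $\kappa$ be the generator of $\KK(u)_N$.

If $\varphi(I)\subseteq\mathfrak a_b$, then $b\le u$, and the identity of $T$ lifts to a chain map $\overline\FF\to\KK(b)$. Its component $c_b:\overline F_N\to T(-b)$ satisfies
\begin{equation}\label{canon}
c_b\circ\partial=0,\qquad c_b(\alpha\kappa)=y^{u-b}.
\end{equation}
The first equation holds because $\KK(b)_{N+1}=0$. For the second, homogeneity shows that $c_b(\alpha\kappa)$ is a scalar multiple of $y^{u-b}$. The composite $\KK(u)\to\KK(b)$ is homotopic to the standard map, which sends $\kappa$ to $y^{u-b}$. The two values therefore differ by an element of $\mathfrak a_u$. Since $y^{u-b}\notin\mathfrak a_u$, the scalar is $1$.

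\begin{proof}[Proof of Lemma~\ref{spread}]
Take $N=p$. The hypothesis says that $\varphi(I)\subseteq\mathfrak a_b$. By \eqref{canon} the map $c_b:\overline F_p\to T(-b)$ is nonzero, so $F_p$ has a generator of degree at least $\sum b_l$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{thin}]
Take $N=p+1$ and suppose that the lemma fails. Then every non-face has more than $w$ elements in one $e_l$, or at least $w$ elements in each of two. Let $\mathbf 1=(1,\dots,1)$, and let $b(l)$ be $w\mathbf 1$ with its $l$-th entry raised by $1$. Then $\varphi(I)\subseteq\mathfrak a_{b(l)}$ for every $l$. Write $c_l=c_{b(l)}$.

The standard map $\KK(b(l))\to\KK(w\mathbf 1)$ is multiplication by $y_l$ in homological degree $N$. Thus the maps $y_lc_l$ are components of homotopic chain maps $\overline\FF\to\KK(w\mathbf 1)$. It follows that $y_1c_1-y_lc_l=h\circ\partial$ for some homogeneous $h:\overline F_p\to T(-w\mathbf 1)$. By \eqref{tp}, $F_p$ is generated in degrees at most $pw+r<(p+1)w$, so $h=0$.

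Hence $y_1c_1=y_lc_l$ for all $l$, and so $c_1=y_2\cdots y_N\,c$ for some $T$-linear map $c:\overline F_N\to T$. By \eqref{canon},
$$
c\circ\partial=0,\qquad c(\alpha\kappa)=\mu:=y^{u-(w+1)\mathbf 1}.
$$
Let $g\in I$. Multiplication by $g$ on $\FF$ has the form $\partial s+s\partial$. Since $\partial\kappa\in\mathfrak a_u\KK(u)$, we get
$$
\varphi(g)\,\mu=c(\partial s\alpha\kappa)+c(s\alpha\partial\kappa)\in\mathfrak a_u .
$$
Therefore $\varphi(I)\subseteq\mathfrak a_u:\mu=\mathfrak a_{(w+1)\mathbf 1}$; that is, every non-face has more than $w$ elements in some $e_l$. Now Lemma~\ref{spread}, applied to $e_1,\dots,e_p$, gives $t_p(\Delta)\ge pw+p$. This contradicts \eqref{tp}.
\end{proof}

\section{Bounds on the shifts of $N_{d,p}$ ideals}\label{shifts}

\begin{theorem}\label{shift}
There is a constant $C=C(d,p)$ such that, for every admissible monomial ideal $I$ and every $i\ge1$:
\begin{enumerate}
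\item $t_i(S/I)\le (q+1)i+C\log(i+1)$;
\item $t_i(S/I)\le (q+1)i+C$ if $r\le q$.
\end{enumerate}
\end{theorem}

Polarization preserves graded Betti numbers. By Hochster's formula it therefore suffices to bound the excess of an admissible state $(\Delta,i)$.

For (1) we use the following lemma. The selection in its proof is in the style of the container method \cite{BMS,ST}, and of Holmsen's passage from colorful to fractional Helly theorems \cite{Hol}. Set $\eta=2^{-dp-2}/(p^2d)$.

\begin{lemma}\label{round}
Let $(\Delta,i)$ be an admissible state whose minimal non-faces have at most $D$ elements, where $w<D\le d$. Let $\mathcal E$ be the set of those with exactly $D$ elements. There is a sequence of decisions, of total cost at most $pw$, after which at least $\eta|\mathcal E|$ members of $\mathcal E$ contain a decided vertex.
\end{lemma}

\begin{proof}
We may assume $\mathcal E\neq\emptyset$. If some vertex lies in at least $\eta|\mathcal E|$ members, decide it. Otherwise two independent uniformly random members of $\mathcal E$ meet with probability less than $d\eta\le 1/p^2$. So $p$ such members are pairwise disjoint with probability at least $1/2$.

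Let $X$ be the set of pairs $(e,s)$ with $e\in\mathcal E$, $s\subseteq e$ and $|s|=w$, with the uniform measure. By \eqref{tp} and Lemma~\ref{spread} with all $b_l=w+1$, any $p$ disjoint members of $\mathcal E$ have $w$-element subsets whose union is a non-face. Hence, for independent random $\xi_l=(e_l,s_l)\in X$, the event
$$
s_1\cup\dots\cup s_p\notin\Delta
$$
has probability at least $\gamma=2^{-dp-1}$.

Call $(\xi_1,\dots,\xi_j)$ \emph{promising} if the conditional probability of this event, given $\xi_1,\dots,\xi_j$, is at least $\gamma(1-\frac{j}{2p})$. The empty sequence is promising. If a sequence of length $j<p$ is promising, then the $\xi\in X$ that extend it to a promising sequence have measure at least $\gamma/2p$. This follows by averaging, since conditional probabilities are at most $1$.

Start from the empty sequence. Given a promising sequence, test in turn the sets $s$ of its promising extensions $\xi=(e,s)$. As soon as one is accepted, append that $\xi$ and repeat. A promising sequence of length $p$ has $\bigcup s_l\notin\Delta$, so by (a) there cannot be $p$ acceptances.

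Thus at some stage all promising extensions $(e,s)$ are rejected. Each such $e$ contains a deleted vertex, and these $e$ make up a fraction at least $\gamma/2p\ge\eta$ of $\mathcal E$. By (d) the total cost is at most $(p-1)w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shift}]
(1) Let $V$ be the vertex set of the state. By (c), each use of Lemma~\ref{round} multiplies the number of minimal non-faces of size $D$ by at most $1-\eta$. There are at most $|V|^d$ of them, so none remain after $1+d\eta^{-1}\ln|V|$ uses. Do this for $D=d,d-1,\dots,w+1$. By (b) the final state has excess at most $0$. The original excess is therefore at most
$$
pwd\,(1+d\eta^{-1}\ln|V|),
$$
and $|V|\le di$ by (b).

(2) Put $t=w+pq$. By Ramsey's theorem there is an $M=M(d,p)$ such that every coloring of the $(p+1)$-subsets of an $M$-set with $2^{d(p+1)}$ colors has a homogeneous subset of size $(p+1)t$. We prove by induction on $D\le d$ that an admissible state whose minimal non-faces have at most $D$ elements has excess at most $DdM$. For $D\le w$ this is (b).

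Among the states whose complex is a minor of the given one, choose $(\Delta,i)$ with the largest excess and, subject to this, with the fewest vertices. Then
\begin{equation}\label{positive}
\text{every nonempty sequence of decisions has positive total cost.}
\end{equation}
We claim that $\Delta$ does not have $M$ pairwise disjoint minimal non-faces.

Suppose that $e_1,\dots,e_M$ are such non-faces, and number the elements of each by an initial segment of $\{1,\dots,d\}$. For $l_1<\dots<l_{p+1}$ choose $f\subseteq\bigcup e_{l_j}$ as in Lemma~\ref{thin}. Color $\{l_1,\dots,l_{p+1}\}$ by the sequence of subsets of $\{1,\dots,d\}$ that record the intersections $f\cap e_{l_j}$. Split a homogeneous set of size $(p+1)t$ into $p+1$ consecutive groups of size $t$. From each $e_l$ in the $j$-th group take the subset named by the $j$-th entry of the color.

This yields $p+1$ groups of $t$ sets each, taken from distinct $e_l$, with two properties. The union of one set from each group is always a non-face. The sets have at most $q$ elements, except in one distinguished group, where they have at most $w$.

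First test one set from the distinguished group. By (d) and \eqref{positive} it is accepted. Then, in each of the other groups, test sets until one is accepted. The acceptances cost at most $w+pq=t$ in all, and each rejection costs at most $-1$. By \eqref{positive} there are fewer than $t$ rejections, so every group yields an accepted set. This contradicts (a) and proves the claim.

The union of a maximal family of disjoint minimal non-faces thus has at most $dM$ vertices, and it meets every minimal non-face. Deciding these vertices costs at most $dM$, and by (c) it lowers $D$. The induction is complete.
\end{proof}

\begin{corollary}\label{sqfree}
If $I$ is square-free and admissible, then $\reg S/I\le\frac{q}{q+1}n+O(\log n)$. The error is $O(1)$ if $r\le q$.
\end{corollary}

\begin{proof}
Suppose that $\beta_{i,j}(S/I)\ne0$, so that $i\le j\le n$. If $j\le wi+\epsilon$, then $j-i\le (qj+\epsilon)/w\le(qn+\epsilon)/w$. Apply Theorem~\ref{shift}.
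\end{proof}

\section{Edge ideals with small induced matchings}\label{graphs}

An \emph{induced matching} in a graph $G$ is a set of disjoint edges with no other edges among their endpoints. The edge ideal $I(G)$ is the ideal of the complex of independent sets of $G$. If $G$ has an induced matching with $j$ edges, then $t_j(S/I(G))\ge 2j$.

\begin{theorem}\label{loglog}
Let $G$ be a graph on $n\ge2$ vertices whose induced matchings have at most $m$ edges, where $m\ge 1$. Then
$$
\reg S/I(G)\le 2+4m(m+1)\ln(2m\log_2n).
$$
In particular, if $I(G)$ is linearly presented, then $\reg S/I(G)\le2+8\ln(2\log_2n)$.
\end{theorem}

We need a count due to Alekseev \cite{Al}, and include its proof. Let $\Phi(G)$ be the number of maximal independent sets of $G$.

\begin{lemma}\label{count}
$\Phi(G)$ is at most the number of induced matchings of $G$, the empty one included. Thus $\Phi(G)\le n^{2m}$ in the situation of Theorem~\ref{loglog}.
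\end{lemma}

\begin{proof}
Fix a vertex $v$. For a neighbor $u$ of $v$, let $G_u$ be obtained by removing $u$, $v$ and all their neighbors. Let $F$ be a maximal independent set of $G$. Either $F\setminus v$ is maximal in $G\setminus v$, and then it determines $F$; or $v\in F$ and some neighbor $u$ of $v$ has no neighbor in $F\setminus v$, and then $F\setminus v$ is maximal in $G_u$. Hence $\Phi(G)\le\Phi(G\setminus v)+\sum_u\Phi(G_u)$. The number of induced matchings satisfies this recursion with equality, and both numbers are $1$ for the graph with no vertices. Finally, there are at most $(\binom n2+1)^m\le n^{2m}$ sets of at most $m$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{loglog}]
Consider all graphs whose induced matchings have at most $m$ edges and whose independence complex has $\HH_{\rho-1}\ne0$. Let $\phi(\rho)$ be the least value of $\Phi$ among them. For $\rho\ge1$ we have $\phi(\rho)\ge2$. We will show that
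\begin{equation}\label{rec}
\phi(\rho-2)\le\phi(\rho)^{1-\theta}\quad\text{for }\rho\ge3,\qquad\text{where }\theta=\frac1{2m(m+1)},
\end{equation}
whenever such a graph exists for $\rho$. It follows that $\log_2\phi(\rho)\ge e^{\theta(\rho-2)/2}$. If $\rho=\reg S/I(G)$, then $\phi(\rho)\le n^{2m}$ by Hochster's formula and Lemma~\ref{count}, and the theorem follows.

To prove \eqref{rec}, take a graph attaining $\phi(\rho)$, with as few vertices as possible. Let $\nu$ be its number of vertices and $\Delta$ its independence complex. Passing to an induced subgraph does not increase $\Phi$. Hence $\HH_{\rho-1}(\Delta\setminus x)=0$ for every vertex $x$, and \eqref{les} gives $\HH_{\rho-2}(\lk x)\ne0$.

Fix $x$. As in \cite[Lemma 3.1]{CKV}, choose a $(\rho-2)$-cycle $z$ that is not a boundary in $\lk x$ and whose vertex set $W$ is minimal. For $u\in W$, the class of $z$ in $\Delta|_W$ does not come from $\Delta|_{W\setminus u}$. By \eqref{les}, the link of $u$ in $\Delta|_W$ has $\HH_{\rho-3}\ne0$. This link is the independence complex of an induced subgraph, and each of its facets is the trace of a facet of $\Delta$ that contains $x$ and $u$. Therefore
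\begin{equation}\label{pairs}
\text{for each $u\in W$, at least $\phi(\rho-2)$ facets of $\Delta$ contain $\{x,u\}$.}
\end{equation}

Let $F$ be a facet containing $x$. Since $W\ne\emptyset$, we have $F\ne\{x\}$. For a face $\sigma\subseteq W\setminus F$, let $T_\sigma$ be the set of vertices of $F\setminus x$ that have no neighbor in $\sigma$. We claim that some $T_\sigma$ is empty.

Indeed, let $\Delta'$ be the restriction of $\Delta$ to $W\cup(F\setminus x)$, a subcomplex of $\lk x$. Filter its augmented chain complex by the number of vertices outside $F$. The graded pieces are direct sums of shifted augmented chain complexes of the full simplices on the sets $T_\sigma$. If no $T_\sigma$ were empty, then $\Delta'$ would be acyclic, and $z$ would be a boundary in $\lk x$.

Choose $\sigma$ minimal with $T_\sigma=\emptyset$; it is nonempty. For each $u\in\sigma$ there is a $y_u\in F\setminus x$ whose only neighbor in $\sigma$ is $u$. Since $\sigma$ and $F$ are independent, the edges $uy_u$ form an induced matching. So we may write $\sigma=\{u_1,\dots,u_m\}$, with repetitions allowed. If $F_l$ is any facet containing $\{x,u_l\}$, then
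$$
F\cap F_1\cap\dots\cap F_m=\{x\},
$$
because each vertex of $F\setminus x$ is adjacent to some $u_l$.

By \eqref{pairs} there are at least $\phi(\rho-2)$ choices for $F$ and, given $F$, at least as many for each $F_l$. So at least $\phi(\rho-2)^{m+1}$ ordered $(m+1)$-tuples of facets have intersection $\{x\}$. Summing over $x$ gives
$$
\nu\,\phi(\rho-2)^{m+1}\le\phi(\rho)^{m+1}.
$$
Since $\nu\ge\phi(\rho)^{1/2m}$ by Lemma~\ref{count}, this proves \eqref{rec}.
\end{proof}

\begin{corollary}\label{almostflag}
Let $p\ge2$, and let $\Delta$ be a complex on at most $n$ vertices, $n\ge 3$, whose minimal non-faces have at most $d$ elements. If $t_p(\Delta)\le p+1$, then $\reg\Delta=O(\log\log n)$.
\end{corollary}

\begin{proof}
The hypotheses pass to minors. We bound $|V|-i$ for a state $(\Delta,i)$ on $V$, by induction on the largest size $D$ of a minimal non-face. If $D\le2$, discard the vertices that are non-faces, which does not change the homology. What remains is the independence complex of a graph. Since $2p>p+1$, the graph has no induced matching with $p$ edges, and Theorem~\ref{loglog} applies.

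If $D\ge3$, extend a minimal non-face $e_1$ of size $D$ to a maximal family of disjoint minimal non-faces. If the family had $p$ or more members, Lemma~\ref{spread} with $b=(D,1,\dots,1)$ would give $t_p(\Delta)\ge p+2$. So its union has fewer than $pd$ vertices. Deciding them lowers $|V|-i$ by less than $pd$, and lowers $D$ by (c).
\end{proof}

\section{Regularity bounds for arbitrary monomial ideals}\label{regsec}

The next result isolates the only way in which the bound of Dao and Eisenbud can fail.

\begin{proposition}\label{reduce}
Let $I\subsetneq S$ be an admissible monomial ideal, with $n\ge p$. Then at least one of the following holds.
\begin{enumerate}
\item $\reg S/I\le qn+r$.
\item $r>q$, and $\reg S/I\le qn+d+p+\reg\Delta$ for some complex $\Delta$ on at most $n$ vertices, whose minimal non-faces have at most $d$ elements, with $t_p(\Delta)\le p+r/w$.
\end{enumerate}
\end{proposition}

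\begin{proof}
We use induction on $n$. Choose $a\in\mathbb N^n$ and $i$ with $\beta_{i,a}(S/I)\ne0$ and $|a|-i=\reg S/I$. If $i\le p$, then $|a|-i\le d-1\le qn+r$. So we may assume that $n\ge i>p$.

Let $V$ be the support of $a$. Identifying subsets with their indicator vectors, put
$$
\Delta=\{\sigma\subseteq V\mid x^{a-V+\sigma}\notin I\}.
$$
The Koszul complex of $S/I$ in degree $a$ is that of $k[\Delta]$ in degree $V$, so $(\Delta,i)$ is a state. Let $\Gamma$ be the minor on $P\subseteq V$ obtained by linking $A$ and deleting $B$. It arises by the same construction from the degree $a|_P$ and a minor $I'$ of $I$: take the colon by $\prod_{v\in A}x_v^{a_v}\prod_{v\in B}x_v^{a_v-1}$, and set the variables outside $P$ to zero. Thus $\beta_{j,P}(\Gamma)$ is the Betti number of the quotient by $I'$ in degree $(j,a|_P)$. Writing $a(P)=\sum_{v\in P}a_v$, we get from Lemma~\ref{minor} that
\begin{equation}\label{weights}
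\beta_{j,P}(\Gamma)\ne0,\ \ j\le p\quad\Longrightarrow\quad a(P)\le d-1+j .
\end{equation}

Suppose that $a_v\le q$ for some $v$. Decide $v$ if $a_v>0$, and set $x_v=0$ if $a_v=0$. In either case we obtain a minor $I'\subsetneq S'$ in $n-1$ variables with $|a|-i\le\reg S'/I'+q$, and the induction applies.

We may therefore assume that $|V|=n$ and $a_v=w+b_v$ with all $b_v\ge0$. Then
$$
|a|-i=qn+b(V)+(n-i).
$$
For $j=p$, \eqref{weights} becomes
\begin{equation}\label{weightsp}
\beta_{p,P}(\Gamma)\ne0\quad\Longrightarrow\quad w(|P|-p)+b(P)\le r .
\end{equation}
Let $J$ be the ideal of $\Delta$.

If $J$ is generated by variables, then it contains all of them and $i=n$. By \eqref{weightsp}, $b(P)\le r<p$ for every $p$-element set $P$. So fewer than $p$ of the $b_v$ are nonzero, $b(V)\le r$, and (1) holds. This case is essentially the argument of \cite{DE}.

Otherwise $J$ is the sum of an ideal of variables and a nonzero ideal in the other variables, generated in degrees at least $2$. The minimal resolution is the tensor product of the two resolutions, and it has length at least $i>p$. Hence $t_p(\Delta)\ge p+1$. By \eqref{weightsp} we get $w\le r$ and $t_p(\Delta)\le p+r/w$. By \eqref{weights} with $j=1$, the minimal non-faces of $\Delta$ have at most $d$ elements.

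Since $n-i\le\reg\Delta$, it remains to bound $b(V)$. Let $H=\{v\mid b_v>0\}$. Decide all vertices outside $H$, reaching a state $(\Gamma,j)$ on $H$. If $j\ge p$, then $\beta_{p,P}(\Gamma)\ne0$ for some $P\subseteq H$. But then $b(P)\ge|P|\ge p>r$, contrary to \eqref{weightsp}. So $j<p$, and \eqref{weights} gives $b(V)\le a(H)\le d+p$. Thus (2) holds.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{main}]
The bounds on $R^{\sq}(n)$ are Corollary~\ref{sqfree}. If $r\le q$, then Proposition~\ref{reduce} gives $\reg I\le qn+r+1=d+(n-p)q$. In general, Theorem~\ref{shift}(1) and the inequality $i\le n$ give $\reg I\le qn+O(\log n)$. If $q<r\le2q+1$, then $p\ge2$ and $r/w<2$. The complex in Proposition~\ref{reduce}(2) then has $t_p\le p+1$, and Corollary~\ref{almostflag} gives $\reg I\le qn+O(\log\log n)$.
\end{proof}

\section{Examples: sharpness of the bounds}\label{examples}

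The following form of the truncation principle \cite[Proposition 1.7]{EHU} turns admissible ideals into $N_{d,p}$ ideals.

\begin{proposition}\label{trunc}
Let $L$ be a nonzero proper admissible ideal. Then $I=L\cap\mm^d$ satisfies $N_{d,p}$, and $\beta_{i,j}(S/I)=\beta_{i,j}(S/L)$ whenever $j-i\ge d$. In particular $\reg I\ge\reg L$. If $L$ is square-free and $n\ge d$, the same holds for the ideal generated by the square-free monomials of degree $d$ in $L$.
\end{proposition}

\begin{proof}
The ideal $I$ is generated in degree $d$. The module $L/I$ vanishes in degrees $\ge d$, so $\Tor_i(L/I,k)_j=0$ for $j-i\ge d$. The long exact sequence of $\Tor$ gives the equality of Betti numbers, and with it $N_{d,p}$. Passing to the square-free generators of $I$ keeps exactly the Betti numbers in square-free degrees \cite[Theorem 1.1]{DE}. If $L$ is square-free, all its Betti numbers lie in such degrees.
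\end{proof}

The next two examples complete the proof of Theorem~\ref{main}.

\begin{example}\label{ci}
As in \cite{DE}, take $L=(x_1^{w+r},x_2^w,\dots,x_n^w)$ with $n\ge p$. Then $t_j(S/L)=wj+r$ for $1\le j\le n$. So $L$ is admissible, and $R(n)\ge qn+r+1=d+(n-p)q$.

Next let $L$ be generated by $\lfloor n/w\rfloor$ square-free monomials of degree $w$ with disjoint supports; for $p=2$ this example appears in \cite{DT}. It is admissible, so $R^{\sq}(n)\ge q\lfloor n/w\rfloor+1$ for $n\ge d$.
\end{example}

\begin{example}\label{unbounded}
Suppose that $r>q$, and fix $\rho\ge1$. By \cite[Section 6]{CKV}, over any field there is a square-free ideal satisfying $N_{2,p}$ whose quotient has regularity $\rho$. After restricting to a subset of the variables, say $n_0$ of them, we may assume that this regularity is attained in the multidegree that involves them all. For $n\ge n_0$, adjoin $n-n_0$ new variables as generators. The resulting ideal $J$ has
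$$
t_j(S/J)\le j+1\ \ (j\le p),\qquad\beta_{n-\rho,\,n}(S/J)\ne0 .
$$
Let $L$ be obtained from $J$ by replacing each variable by its $w$-th power. This multiplies all degrees in the resolution by $w$. For $j\le p$ we have
$$
t_j(S/L)-j\le qj+w\le qp+r=d-1,
$$
so $L$ is admissible. Also $\beta_{n-\rho,\,wn}(S/L)\ne0$, so $\reg S/L\ge qn+\rho$. Hence $R(n)>qn+\rho$ for all large $n$.

Replacing each variable by a product of $w$ new variables instead gives a square-free ideal with the same Betti numbers. Hence $R^{\sq}(n)>q\lfloor n/w\rfloor+\rho$ for all large $n$.

Since $\rho$ is arbitrary, both differences in Theorem~\ref{main}(2) tend to infinity. The same ideals have $t_i(S/L)\ge wi+w\rho$ for $i=n-\rho$. So the hypothesis $r\le q$ in Theorem~\ref{shift}(2) is necessary as well.
\end{example}

\section{Questions and discussions}\label{questions}

The results have two immediate translations. For $p\ge2$, Alexander duality identifies $R^{\sq}(n)$ with the largest projective dimension of a Stanley--Reisner ring of codimension $d$ in $n$ variables that satisfies Serre's condition $(S_p)$; see \cite{DHS,DV}. Theorem~\ref{main} determines this number up to $O(\log n)$, and up to $O(1)$ when $r\le q$.

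Also, by \cite{CKV}, the virtual cohomological dimension of a Coxeter group is the largest regularity, over all fields, of the Stanley--Reisner ring of its nerve. For a hyperbolic right-angled group the ideal of the nerve is a linearly presented edge ideal. Theorem~\ref{loglog} therefore shows that such a group on $n\ge2$ generators has virtual cohomological dimension at most $2+8\ln(2\log_2n)$.

When $r>q$ we have shown that the error term is unbounded, but we have not found its order.

\begin{question}
Is the error in Theorem~\ref{main}(2) always $O(\log\log n)$? Is this order attained, already for $d=p=2$?
\end{question}

By Proposition~\ref{reduce}, the first part for $R(n)$ reduces to complexes with $t_p<2p$ and minimal non-faces of bounded size. The proof of Theorem~\ref{loglog} does not cover all of these, because it uses that a vertex is excluded from a face by a single other vertex.

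When $r\le q$ our formula for $R(n)$ is exact. The constant in the square-free case comes from Ramsey's theorem, and is presumably far too large. For $r=0$, subadditivity \cite{ABHMW} gives a constant of order $d$.

\begin{question}
If $r\le q$, is $R^{\sq}(n)-\frac{q}{q+1}n$ bounded by an absolute constant times $d$? What is the exact value of $R^{\sq}(n)$?
\end{question}

\begin{thebibliography}{ABHMW}

\bibitem[Ab]{Ab} A. Abedelfatah, \emph{Maximal shifts below the Taylor bound}, arXiv:2609.32135.

\bibitem[ABHMW]{ABHMW} K. Adiprasito, A. Bj\"orner, J. Hakavuori, M. Margaritis and V. Welker, \emph{Subadditivity of shifts, Eilenberg--Zilber shuffle products and homology of lattices}, arXiv:2404.16643.

\bibitem[Al]{Al} V. E. Alekseev, \emph{An upper bound for the number of maximal independent sets in a graph}, Discrete Math. Appl. 17 (2007).

\bibitem[BMS]{BMS} J. Balogh, R. Morris and W. Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. 28 (2015).

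\bibitem[CKV]{CKV} A. Constantinescu, T. Kahle and M. Varbaro, \emph{Linear syzygies, hyperbolic Coxeter groups and regularity}, Compositio Math. 155 (2019); arXiv:1705.01802.

\bibitem[DE]{DE} H. Dao and D. Eisenbud, \emph{Linearity of free resolutions of monomial ideals}, arXiv:2201.11263.

\bibitem[DHS]{DHS} H. Dao, C. Huneke and J. Schweig, \emph{Bounds on the regularity and projective dimension of ideals associated to graphs}, J. Algebraic Combin. 38 (2013), 37--55.

\bibitem[DT]{DT} H. Dao and S. Takagi, \emph{On the relationship between depth and cohomological dimension}, Compositio Math. 152 (2016), 876--888.

\bibitem[DV]{DV} H. Dao and T. Vu, \emph{Regularity of linearly presented squarefree monomial ideals}, arXiv:2406.10595.

\bibitem[EHU]{EHU} D. Eisenbud, C. Huneke and B. Ulrich, \emph{The regularity of Tor and graded Betti numbers}, Amer. J. Math. 128 (2006), 573--605.

\bibitem[Ho]{Ho} M. Hochster, \emph{Canonical elements in local cohomology modules and the direct summand conjecture}, J. Algebra 84 (1983).

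\bibitem[Hol]{Hol} A. Holmsen, \emph{Large cliques in hypergraphs with forbidden substructures}, Combinatorica 40 (2020).

\bibitem[JS]{JS} T. Januszkiewicz and J. \'Swi\c{a}tkowski, \emph{Hyperbolic Coxeter groups of large dimension}, Comment. Math. Helv. 78 (2003), 555--583.

\bibitem[KM]{KM} G. Kalai and R. Meshulam, \emph{A topological colorful Helly theorem}, Adv. Math. 191 (2005).

\bibitem[MS]{MS} E. Miller and B. Sturmfels, \emph{Combinatorial Commutative Algebra}, Graduate Texts in Math. 227, Springer, 2005.

\bibitem[Os]{Os} D. Osajda, \emph{A construction of hyperbolic Coxeter groups}, Comment. Math. Helv. 88 (2013), 353--367.

\bibitem[ST]{ST} D. Saxton and A. Thomason, \emph{Hypergraph containers}, Invent. Math. 201 (2015).

\bibitem[Y]{Y} F. Yang, \emph{Higher syzygy bundles and the Eisenbud--Huneke--Ulrich conjecture}, arXiv:2606.14596.

\end{thebibliography}

\end{document}
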